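\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.9in]{geometry}
\usepackage[bookmarks=false]{hyperref}
\allowdisplaybreaks

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hW}{\widehat{\mathcal{W}}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{note}{Note}[section]
\newtheorem*{convention}{Notational Convention}

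\title{Exact path properties of Dyson gaps,\\ Gaussian bounds on the Gelfand--Tsetlin cone,\\ and joint lower envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For interlaced reflecting Brownian motions with a wall, started at the origin, Cerenzia proved that the gap between neighbors on one level dominates $t^c$ as $t\downarrow0$ for every $c>1/2$. We find the exact lower envelope of the gap between any two ordered particles, on the same level or not. It is that of a Bessel process whose dimension is obtained by counting the particles caught between the two. More generally, we give a necessary and sufficient condition for any family of gaps to fall simultaneously below any family of functions, with no regularity assumed of the functions. The condition also holds for Dyson dynamics with arbitrary repulsion parameter and root system, including the critical GOE case. For the interlaced system, the proof rests on two-sided Gaussian bounds for its transition density, valid up to every corner of the Gelfand--Tsetlin cone. These bounds also give non-degeneracy of constraint from every initial condition, with Gaussian tails for the local times.
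\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Interlaced reflecting Brownian motions} form an array in which each level is confined by the one before it. Level $k\geq1$ carries $r_k$ particles, and
\begin{equation}\label{system}
\W^k_i \ \text{ is the path } \ x^k_i+B^k_i \ \text{ reflected in } \ [\W^{k-1}_i,\W^{k-1}_{i-1}],\qquad 1\leq i\leq r_k,
\end{equation}
where the $B^k_i$ are independent standard Brownian motions. In the system \emph{with a wall}, which is the diffusion limit of symplectic Plancherel growth \cite{c}, one takes $r_k=\lfloor(k+1)/2\rfloor$. In Warren's system \emph{without a wall} \cite{w}, one takes $r_k=k$. We treat the two together. For $k\geq0$, a coordinate with lower index $0$ equals $+\infty$, and a coordinate with lower index $r_k+1$ equals $0$ with a wall and $-\infty$ without. The first $n$ levels form a Markov process in the \emph{Gelfand--Tsetlin cone}
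\begin{equation}\label{cone}
\CC_n:=\{x\in\R^D:\ x^{k-1}_i\leq x^k_i\leq x^{k-1}_{i-1},\ \ 1\leq k\leq n,\ 1\leq i\leq r_k\},\qquad D:=r_1+\cdots+r_n.
\end{equation}

When the system starts at the origin, most particles begin inside an interval of length zero. The speed at which these intervals open determines whether a finite amount of pushing can keep the particles inside. Theorem 1.1 of Cerenzia \cite{c} shows that each level follows Dyson non-colliding dynamics, that the gap $\delta=\W^k_{i-1}-\W^k_i$ satisfies
\begin{equation}\label{old}
\liminf_{t\downarrow0}\frac{\delta(t)}{t^c}=\infty\quad\text{almost surely, for every } c>1/2,
\end{equation}
and that, as a consequence, the pushing is finite. This paper replaces \eqref{old} with an exact criterion.

\subsection{Main goals and motivation}

Our aims are the following.
\begin{enumerate}
\item To decide, for arbitrary gaps $\delta_1,\ldots,\delta_m$ of the system and arbitrary functions $f_1,\ldots,f_m$, whether the inequalities $\delta_j(t)<f_j(t)$ hold together at arbitrarily small times.
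\item To bound the transition density of the whole array above and below, uniformly over the closed cone \eqref{cone}.
\end{enumerate}

The models for the first aim are the integral tests of Dvoretzky--Erd\H{o}s \cite{de} and Spitzer \cite{sp} for the norm of a Brownian motion. These have been extended to positive self-similar Markov processes by Chaumont--Pardo \cite{cp}, and to the distance from a point for symmetric processes with heat kernel bounds; see Shiozawa--Wang \cite{sw}. A Dyson gap fits neither framework: it is in general not Markov, and it measures the distance to an unbounded face of a cone. A gap between neighbors is dominated pathwise by a Bessel process (Demni \cite{dem}), but that comparison runs in the direction opposite to \eqref{old}. For weak repulsion, Hufnagel--Andraus \cite{ha} computed the dimension of the set of collision times. We know of no earlier sharpening of \eqref{old}.

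To handle irregular $f_j$ we follow Benjamini--Pemantle--Peres \cite{bpp}, who compare hitting probabilities with a scale-invariant capacity by means of a second moment and a first entrance decomposition. Our capacity involves the time variable alone. For this reason the entrance decomposition controls only part of the energy when several $f_j$ oscillate on different scales, and the rest requires a separate argument (Proposition \ref{energy}).

Regarding the second aim, Warren \cite{w} found the transition density of two consecutive levels and the law of the array started at the origin. He also observed that the two-level process is dual to one in which the roles of the levels are exchanged; Assiotis--O'Connell--Warren \cite{aow} develop this for general diffusions. We prove a version of this duality for all levels at once, using the block and push chains of Warren--Windridge \cite{ww} and their description by Skorokhod maps due to Gorin--Shkolnikov \cite{gs}. We then use the fact that the process quickly moves away from the boundary, an idea familiar from the work of Denisov--Wachtel \cite{dw} on walks in cones. For Dyson dynamics on a single level, the Gaussian bounds we need are due to Anker--Dziuba\'nski--Hejna \cite{adh}; they are recalled in Appendix \ref{appendix}.

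\begin{convention}
The positive constants $c,C$ may change from line to line, and $\asymp$ means that a ratio lies between two of them. They depend on the process (in particular on $n$) and on the gaps under study, but never on the starting point, the set of times or the envelope functions. Inequalities, minima $\wedge$ and maxima $\vee$ of vectors are taken coordinatewise.
\end{convention}

\subsection{Main results and applications}

\subsubsection{A single gap: the exact path property}

Write $(k,i)\preceq(l,j)$ if $j\leq i$ and $l-j\geq k-i$. This is the condition under which interlacing forces $x^k_i\leq x^l_j$. For $d\geq1$ and $0<u\leq1$, put
$$
\varphi_d(u):=\begin{cases}u^{d-2},&d>2\\ (1+\log(1/u))^{-1},&d=2\\ 1,&d<2.\end{cases}
$$

\begin{thm}[Path property]\label{pathproperty}
Let $\delta$ and $d$ be given by either line of
\begin{equation}\label{dimension}
\begin{aligned}
\delta&=\W^l_j-\W^k_i,& d&=(i-j+1)(l-k+i-j+1)-1,&&\text{for distinct }(k,i)\preceq(l,j),\\
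\delta&=\W^l_j,& d&=\tbinom{l-2j+3}{2},&&\text{in the system with a wall}.
\end{aligned}
\end{equation}
Start the system from any configuration with $\delta(0)=0$, and let $R$ be a Bessel process of dimension $d$ started at $0$. The following hold for every function $f:(0,\infty)\to[0,\infty]$.
\begin{enumerate}
\item $\PP(\delta(t)<f(t)\text{ for some }t>0)\asymp\PP(R(t)<f(t)\text{ for some }t>0)$.
\item The probability that $\delta(t)<f(t)$ at arbitrarily small times is $0$ or $1$, and it is the same for $\delta$ as for $R$.
\item If $f$ is positive and nondecreasing, this probability is $1$ if and only if
$$
\int_0^1\varphi_d\Big(1\wedge\frac{f(t)}{\sqrt t}\Big)\frac{dt}{t}=\infty.
$$
\end{enumerate}
Parts 2 and 3 also hold for arbitrarily large times, with the integral taken over $(1,\infty)$.
\end{thm}

All the gaps in \eqref{old} have $d=3$. Their test is therefore $\int_0f(t)t^{-3/2}dt$ for nondecreasing $f\leq\sqrt t$, and in particular, almost surely,
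$$
\liminf_{t\downarrow0}\frac{\W^k_{i-1}(t)-\W^k_i(t)}{\sqrt t\,(\log(1/t))^{-\gamma}}=\begin{cases}\infty,&\gamma>1\\0,&\gamma\leq1.\end{cases}
$$
Across levels, \eqref{old} can fail. The gap $\W^{k+2}_i-\W^k_i$ has $d=2$, so its lower limit against $t^c$ is $0$ for every $c$, although by Corollary \ref{nondegeneracy} it is positive at all positive times.

\subsubsection{The transition density: Gaussian bounds}

Let $\CC\subset\R^D$ be a closed convex polyhedral cone with nonempty interior. A \emph{gap} is a nonzero linear form that is nonnegative on $\CC$. Given finitely many gaps $\lambda_\alpha$ and exponents $\kappa_\alpha\geq0$, define the \emph{weight}
$$
\omega(y):=\prod_\alpha\big(1\wedge\lambda_\alpha(y)\big)^{\kappa_\alpha}.
$$

\begin{definition}\label{defgauss}
A continuous Feller process $X$ on $\CC$ has \emph{Gaussian bounds with weight $\omega$} if, for every $x\in\CC$ and $t>0$, the law of $X_t$ under $\PP_x$ has a Lebesgue density $p_t(x,\cdot)$ such that
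\begin{equation}\label{gauss}
c\,t^{-D/2}\,\omega(y/\sqrt t)\,e^{-C|x-y|^2/t}\ \leq\ p_t(x,y)\ \leq\ C\,t^{-D/2}\,\omega(y/\sqrt t)\,e^{-c|x-y|^2/t},\qquad y\in\CC.
\end{equation}
\end{definition}

\begin{thm}[Gaussian bounds]\label{gaussian}
For every $n\geq1$, the first $n$ levels of \eqref{system} have Gaussian bounds on $\CC_n$. All exponents $\kappa_\alpha$ equal $1$, and the $\lambda_\alpha$ are
\begin{equation}\label{roots}
\begin{cases}
y^n_i-y^n_j\ \ (i<j),&\text{without a wall}\\
y^n_i\pm y^n_j\ \ (i<j),&\text{with a wall, $n$ odd}\\
y^n_i\pm y^n_j\ \ (i<j)\ \text{ and }\ y^n_i\ \ (1\le i\le r_n),&\text{with a wall, $n$ even.}
\end{cases}
\end{equation}
\end{thm}

\subsubsection{Several gaps: the joint lower envelope}

Let $X$ be as in Definition \ref{defgauss}. The \emph{weighted codimension} of a set $G\subset\CC$ is
$$
\dd(G):=D-\dim\operatorname{span}G+\sum_{\alpha:\ \lambda_\alpha=0\text{ on }G}\kappa_\alpha .
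$$
Fix gaps $\ell_1,\ldots,\ell_m$, and let $G_0$ be the face of $\CC$ on which they all vanish. For thresholds $\epsilon\in(0,\infty]^m$ and a length $\rho>0$, consider the face
$$
G(\epsilon,\rho):=\{y\in\CC:\ \ell_j(y)=0\text{ for all $j$ with }\epsilon_j\leq\rho\}.
$$
Now take any set $E\subset(0,\infty)$ and any function $f:E\to(0,\infty]^m$. We study the random set
$$
\T:=\{t\in E:\ \ell_j(X_t)<f_j(t)\text{ for all }j\}
$$
through the kernel and capacity
\begin{equation}\label{kernel}
\begin{aligned}
K(s,t)&:=\exp\int_{\sqrt{|t-s|}}^{\sqrt{s\vee t}}\dd\big(G(f(s),\rho)\cup G(f(t),\rho)\big)\frac{d\rho}{\rho},\\
\Capa(E')&:=\sup_\mu\Big(\sum_{s,t}K(s,t)\mu(s)\mu(t)\Big)^{-1},\qquad E'\subset E.
\end{aligned}
\end{equation}
Here $\mu$ ranges over finitely supported probability measures on $E'$, and $\Capa(\emptyset)=0$. Write $I_k:=[2^k,2^{k+1})$.

\begin{thm}[Joint lower envelope]\label{joint}
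Suppose $X$ has Gaussian bounds. For all $E$ and $f$ as above:
\begin{enumerate}
\item $\PP_x(\T\neq\emptyset)\leq C\Capa(E)$ for every $x\in\CC$, and $\PP_x(\T\neq\emptyset)\geq c\Capa(E)$ whenever $\dist(x,G_0)^2\leq\inf E$.
\item For $x\in G_0$, the set $\T$ accumulates at $0$ with $\PP_x$-probability $1$ or $0$ according as $\sum_{k<0}\Capa(E\cap I_k)$ diverges or converges. For every $x\in\CC$, the same holds for accumulation at $\infty$, with the sum over $k>0$.
\item If $E=(0,\infty)$ and every $f_j$ is nondecreasing, these two series converge exactly when $\int dt/\Theta(t,f(t))$ converges at $0$ and at $\infty$, respectively, where
$$
\Theta(t,\epsilon):=\int_0^t\exp\Big(\int_{\sqrt u}^{\sqrt t}\dd(G(\epsilon,\rho))\frac{d\rho}{\rho}\Big)du .
$$
\end{enumerate}
\end{thm}

This applies to the interlaced system by Theorem \ref{gaussian}, and to every radial Dunkl process by Proposition \ref{dunkl}. The radial Dunkl process of type A is the classical Dyson system
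\begin{equation}\label{dyson}
dX^i=dB^i+\frac\kappa2\sum_{j\neq i}\frac{dt}{X^i-X^j},\qquad X^1\geq\cdots\geq X^N .
\end{equation}

\begin{corollary}[Dyson dynamics]\label{dysoncor}
Let $\kappa>0$, and start \eqref{dyson} from any point at which the gaps in question vanish.
\begin{enumerate}
\item The conclusions of Theorem \ref{pathproperty} hold for $\delta=X^i-X^{i+q}$, with $d=q+\kappa q(q+1)/2$.
\item Let $0<f_1\leq f_2\leq\sqrt t$ be nondecreasing. The inequalities $X^i-X^{i+1}<f_1$ and $X^{i+1}-X^{i+2}<f_2$ hold together at arbitrarily small times with probability $1$ or $0$ according as
$$
\int_0^1\Big(\frac{f_2(t)}{\sqrt t}\Big)^{3\kappa}\varphi_{1+\kappa}\Big(\frac{f_1(t)}{f_2(t)}\Big)\frac{dt}t
$$
diverges or converges.
\end{enumerate}
\end{corollary}

In the GOE case $\kappa=1$, for example, each gap between neighbors obeys Spitzer's test for planar Brownian motion.

\subsubsection{Constrained dynamics: non-degeneracy from every initial condition}

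The non-degeneracy statement of \cite{c} also takes a uniform, quantitative form. For a nonnegative continuous semimartingale $Y$, we normalize local time by $L^0_Y(t):=\lim_{\epsilon\downarrow0}\epsilon^{-1}\int_0^t1_{(Y<\epsilon)}d\langle Y\rangle$, and we set $L^0_\infty:=0$.

\begin{corollary}[Non-degeneracy]\label{nondegeneracy}
Start the first $n$ levels of \eqref{system} at any $x\in\CC_n$. Almost surely, at most one of the inequalities in \eqref{cone} is an equality at each time $t>0$. The system is the unique strong solution in $\CC_n$ of
\begin{equation}\label{sde}
\W^k_i=x^k_i+B^k_i+\tfrac12L^0_{\W^k_i-\W^{k-1}_i}-\tfrac12L^0_{\W^{k-1}_{i-1}-\W^k_i},
\end{equation}
and the sum $V$ of all these local times satisfies $\EE_xe^{\theta V(t)}\leq2e^{C\theta^2t}$ for all $\theta,t>0$.
\end{corollary}

For the Laguerre and Jacobi analogues of Warren's process, multiple collisions were excluded by a different method in the appendix to \cite{sun}.

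\section{Time reversal and Gaussian bounds for the interlaced system}\label{sectiongauss}

In this section $n$ is fixed, $\CC=\CC_n$, and $\omega$ is the weight of Theorem \ref{gaussian}. We write $h:=\prod_\alpha\lambda_\alpha$ for the product of the forms \eqref{roots}.

\subsection{Skorokhod maps and the dual system}

We recall the results of Burdzy--Kang--Ramanan \cite[Section 2]{bkr}. Given c\`adl\`ag barriers $\gamma^-\leq\gamma^+$ and a c\`adl\`ag path $\psi$, the extended Skorokhod problem of reflecting $\psi$ in $[\gamma^-,\gamma^+]$ has a unique solution $\Gamma(\gamma^-,\gamma^+|\psi)=\psi-\Xi$, where
$$
\Xi(t)=\Big[(\psi(0)-\gamma^+(0))^+\wedge\inf_{[0,t]}(\psi-\gamma^-)\Big]\vee\sup_{s\leq t}\Big[(\psi(s)-\gamma^+(s))\wedge\inf_{[s,t]}(\psi-\gamma^-)\Big].
$$
For piecewise constant data, the solution adds each jump of $\psi$ and then projects onto the current interval. On a compact time interval where $\inf(\gamma^+-\gamma^-)>0$, the term $-\Xi$ is a difference of two nondecreasing functions, which grow only on contact with $\gamma^-$ and $\gamma^+$, respectively. The formula shows that $\Gamma$ is Lipschitz in $(\gamma^-,\gamma^+,\psi)$ for the supremum norm on $[0,t]$, with an absolute constant, and that it leaves unchanged a path that stays between the barriers.

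Applying $\Gamma$ level by level gives a map $\Psi$ with $\W=\Psi(x+B)$. This map is Lipschitz and fixes paths in $\CC$. Hence
\begin{equation}\label{tracking}
\sup_{[0,t]}|\Psi(\psi)-\pi|\leq C\sup_{[0,t]}|\psi-\pi|\qquad\text{for every path $\pi$ in }\CC.
\end{equation}
By uniqueness the construction can be restarted at any time. So $\W$ is a continuous Feller process, invariant under Brownian scaling. Denote its semigroup by $P_t$.

The \emph{dual system} $\hW=\widehat\Psi(\psi)$, for an input $\psi$ with $\psi(0)\in\CC$, is built in the opposite order. Its level $n$ is $\psi^n$, except that with a wall and $n$ odd the last coordinate is reflected in $[0,\infty)$. It is killed at the first time $\zeta$ at which level $n$ violates $u_1\geq\cdots\geq u_{r_n}\geq u_{r_n+1}$. Before $\zeta$, we set
$$
\hW^k_i:=\Gamma(\hW^{k+1}_{i+1},\hW^{k+1}_i\,|\,\psi^k_i),\qquad k=n-1,\ldots,1 .
$$
Then $\hW$ takes values in $\CC$, and before $\zeta$ the map $\widehat\Psi$ is Lipschitz and satisfies \eqref{tracking}. With the input $y+B$, put $\hP_tg(y):=\EE_y[g(\hW_t);\zeta>t]$.

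\begin{proposition}\label{duality}
For $t>0$ and nonnegative Borel functions $g,\phi$ on $\CC$,
$$
\int_\CC g\,P_t\phi\,dx=\int_\CC\phi\,\hP_tg\,dy .
$$
In particular, if $\W_s$ has density $g$, then $\W_{s+t}$ has density $\hP_tg$.
\end{proposition}

\begin{proof}
First drive both maps by independent simple random walks that jump at rate $1/2$ in each direction. This gives two Markov chains on $\CC\cap\Z^D$, the second with killing. We claim that their generators $Q$ and $\widehat Q$ are transposes of each other.

Call a set of particles a \emph{column} if it has the form $\{(k+q,i):0\leq q\leq p\}$, and a \emph{diagonal} if it has the form $\{(k+q,i+q):0\leq q\leq p\}$. In the first chain, an unblocked upward step of $(k,i)$ carries along the particles $(k+1,i),(k+2,i),\ldots$ that share its position. An unblocked downward step does the same for $(k+1,i+1),(k+2,i+2),\ldots$. Thus every transition raises a column of coinciding particles by one, or lowers a diagonal of coinciding particles by one.

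Conversely, suppose such a move leads from a point of $\CC$ to a point of $\CC$. Then the moving particle with the smallest level is not blocked, and the string cannot be continued to the next level by a further coinciding particle. So the move is produced by the step of that particle, and by no other step. Its rate is $1/2$.

Apply the same reasoning to the second chain, using the moving particle with the largest level. Its transitions within $\CC$ are exactly the moves that lower a column, or raise a diagonal, of coinciding particles, and each has rate $1/2$. These are the reverses of the previous moves. Hence $Q(x,y)=\widehat Q(y,x)$ for $x\neq y$.

Each inequality in \eqref{cone} that is an equality at $x$ blocks exactly one of the $2D$ possible steps in each chain, and different inequalities block different steps. Indeed, an equality between two particles blocks the one on the later level in the first chain, and the one on the earlier level in the second. An equality with the wall blocks the same step in both. Every unblocked step changes the state or kills. Therefore $Q(x,x)=\widehat Q(x,x)$, which proves the claim. The rates are bounded, so $e^{tQ}(x,y)=e^{t\widehat Q}(y,x)$.

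Now let $g,\phi$ be continuous with compact support, and rescale space by $N^{-1/2}$ and time by $N$. Summing the last identity against $g(x)\phi(y)$ gives the asserted formula with Riemann sums and rescaled walks. By Donsker's theorem and continuity of $\Psi$, the expectation of $\phi$ under the first chain tends to $P_t\phi(x)$ when the starting points tend to $x$.

For the second chain, let the starting points tend to an interior point $y$. Almost surely, level $n$ of $\widehat\Psi(y+B)$ either keeps $h>0$ on $[0,t]$ or strictly violates the ordering before time $t$. Both alternatives persist under small uniform perturbations of the input. So $g(\hW_t)1_{(\zeta>t)}$ is an almost surely continuous functional of the input, and the expectations tend to $\hP_tg(y)$. As $\partial\CC$ is Lebesgue null, bounded convergence proves the formula for these $g,\phi$. Both sides define Radon measures on $\CC\times\CC$, so the general case follows.
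\end{proof}

\subsection{A uniform density bound and survival of the dual}

Let $\CC^\rho$ be the convex set of points whose closed ball of radius $\rho$ lies in $\CC$. Fix $\mathbf e\in\CC^2$. For $x\in\CC$, every point within distance $1$ of $x+\mathbf e$ belongs to $\CC^1$. By \eqref{tracking} with $\pi(s)=x+s\mathbf e$, there is $c_0\in(0,1)$ such that
\begin{equation}\label{enter}
\PP_x(|\W_1-x-\mathbf e|\leq1)\geq c_0,\qquad x\in\CC.
\end{equation}

\begin{lemma}\label{bounded}
For every $x\in\CC$, the law of $\W_1$ under $\PP_x$ has a density bounded by $C$.
\end{lemma}

\begin{proof}
Let $\phi\geq0$ be continuous with compact support. Proposition \ref{duality} with $g=1$ gives $\|P_s\phi\|_1\leq\|\phi\|_1$. The function $(s,z)\mapsto P_s\phi(z)$ is bounded and continuous, and $\W$ is a Brownian motion until it meets $\partial\CC$. By the strong Markov property, this function solves the heat equation in the interior. The interior estimate for that equation \cite[Section 2.3.3]{ev} yields
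\begin{equation}\label{interior}
P_t\phi(z)\leq C\rho^{-D-2}\int_{t-\rho^2}^t\int_{|z'-z|<\rho}P_s\phi(z')\,dz'ds\leq C\rho^{-D}\|\phi\|_1,\qquad z\in\CC^\rho,\ t\geq\rho^2 .
\end{equation}

Now inspect the process in stages $j=1,2,\ldots$. Stage $j$ consists of the times $1-2^{1-j}+q4^{-j}$, $1\leq q\leq2^j$, and an inspection in this stage succeeds if $\W\in\CC^{2^{-j}}$. By \eqref{enter} and scaling, each inspection succeeds with probability at least $c_0$, given the path up to the preceding one. So some inspection succeeds almost surely, and the first success occurs in stage $j$ with probability at most $(1-c_0)^{2^j-2}$. At that moment at least $2^{-j}\geq4^{-j}$ units of time remain before time $1$. The Markov property and \eqref{interior} give
$$
P_1\phi(x)\leq C\sum_{j\geq1}(1-c_0)^{2^j-2}\,2^{jD}\|\phi\|_1\leq C\|\phi\|_1 .\qedhere
$$
\end{proof}

The weight $\omega$ enters as the survival probability of the dual.

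\begin{lemma}\label{survival}
For $y$ in the interior of $\CC$,
$$
\EE_y\big[e^{c|\hW_1-y|^2};\zeta>1\big]\leq C\omega(y),\qquad\PP_y\big(\zeta>1,\ |\hW_1-y|\leq C,\ \omega(\hW_1)=1\big)\geq c\,\omega(y).
$$
\end{lemma}

\begin{proof}
View $h$ and $\omega$ as functions on the Weyl chamber $\{\lambda_\alpha\geq0\text{ for all }\alpha\}\subset\R^{r_n}$. Level $n$ of the dual has the law of a Brownian motion $\beta$ started at $u:=y^n$ and killed on leaving this chamber. With a wall and $n$ odd, the last coordinate of $\beta$ must be replaced by its absolute value; this neither changes $\omega$ nor increases the distance to $u$. Let $M$ be the sum of $\sup_{s\leq1}|\beta_s-u|$ and the suprema over $[0,1]$ of the $|B^k_i|$ with $k<n$. The Lipschitz property gives $|\hW_1-y|\leq CM$ on $\{\zeta>1\}$.

Let $\PP^h$ be the law under which $\beta$ is the Doob $h$-transform of the killed motion and the other drivers remain independent Brownian motions. For nonnegative functionals $\Phi$ of the paths on $[0,1]$,
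$$
\EE_y[\Phi;\zeta>1]=\EE^h[\Phi\,\xi],\qquad\xi:=h(u)/h(\beta_1).
$$
Under $\PP^h$, the process $\beta$ is a radial Dunkl process with all exponents equal to $2$. By Proposition \ref{dunkl} it has Gaussian bounds with weight $\omega^2$. In particular, from any starting point, its displacement at any fixed time $s\leq1$ exceeds $b$ with probability at most $Ce^{-cb^2}$. The strong Markov property at the exit time from the ball of radius $2b$ extends this tail to the maximal displacement. Thus $\PP^h(M>b)\leq Ce^{-cb^2}$.

Let $p$ be the number of forms in \eqref{roots}. Since $h=\omega\prod_\alpha(1\vee\lambda_\alpha)$,
$$
c(1+|\beta_1-u|)^{-p}\ \leq\ \xi\,\frac{\omega(\beta_1)}{\omega(u)}\ \leq\ C(1+|\beta_1-u|)^{p}.
$$
The factor $\omega^2$ in the density of $\beta_1$ therefore gives $\EE^h\xi^2\leq C\omega(u)^2$. The first claim follows by Cauchy--Schwarz.

For the second, fix a unit ball $S$ on which every $\lambda_\alpha\geq1$. The lower Gaussian bound gives $\PP^h(\beta_1\in u+S)\geq c$. Hence $\PP^h(\beta_1\in u+S,\ M\leq b)\geq c/2$ for a large constant $b$. On this event $\omega(\beta_1)=1$ and $\xi\geq c\,\omega(u)$.
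\end{proof}

\begin{proof}[Proof of Theorem \ref{gaussian}]
Densities exist at all times by Lemma \ref{bounded} and scaling. It suffices to prove each bound in \eqref{gauss} at one fixed time and for almost every $y$. We repeatedly use the identity $p_{s+1}(x,\cdot)=\hP_1p_s(x,\cdot)$ of Proposition \ref{duality}.

\emph{Upper bound.} By \eqref{tracking} with constant $\pi$, the displacement at time $1$ has a Gaussian tail for both $\W$ and $\hW$. For an integer $b\geq0$, write $p_1(x,\cdot)=g'+g''$, where $g'$ is the restriction to the ball of radius $b$ about $x$. Lemma \ref{bounded} gives $\hP_1g''\leq C\|g''\|_1\leq Ce^{-cb^2}$ almost everywhere. It also gives $g'\leq C$, so that for $|y-x|\geq2b$,
$$
\hP_1g'(y)\leq C\,\PP_y(\zeta>1,\ |\hW_1-y|\geq b)\leq Ce^{-cb^2}.
$$
Hence $p_2(x,y)\leq Ce^{-c|x-y|^2}$. Decrease $c$ if necessary, and use $|x-z|^2\geq\frac12|x-y|^2-|z-y|^2$ together with Lemma \ref{survival}:
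$$
p_3(x,y)\leq C\,\EE_y\big[e^{-c|x-\hW_1|^2};\zeta>1\big]\leq C\omega(y)e^{-c|x-y|^2/2}.
$$

\emph{Lower bound.} If $z,z'\in\CC^1$, the segment between them lies in $\CC^1$. A Brownian bridge from $z$ to $z'$ stays within distance $1$ of its mean with a probability that does not depend on $z,z'$, and $\Psi$ fixes such a path. So $p_1(z,z')\geq ce^{-|z-z'|^2/2}$. Combining this with \eqref{enter},
$$
p_2(x,z')\geq ce^{-C|x-z'|^2},\qquad z'\in\CC^1 .
$$
Next let $z\in\CC$ satisfy $\omega(z)=1$. Every $\lambda_\alpha$ is at least $1$ along the path $z+s\mathbf e$. With probability at least $c$, the input $z+B$ follows this path so closely that the dual survives and $|\hW_1-z-\mathbf e|\leq1$. Applying $\hP_1$ gives
$$
p_3(x,z)\geq ce^{-C|x-z|^2}\qquad\text{if }\omega(z)=1 .
$$
One more application of $\hP_1$, with the second part of Lemma \ref{survival}, gives $p_4(x,y)\geq c\,\omega(y)e^{-C|x-y|^2}$.
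\end{proof}

\section{Hitting probabilities for families of gaps}\label{sectionhitting}

Throughout this section $X$ is any process with Gaussian bounds. The hypothesis \eqref{gauss} is invariant under Brownian scaling, with the same constants.

\subsection{Notations and ancillary results}

Fix a finite set $\V$ of nonzero vectors that generates $\CC$. A \emph{profile} is a vector $a\in(0,\infty]^\V$, and its \emph{level sets} are $\V_a(\rho):=\{v\in\V:a_v>\rho\}$. Define
$$
Z(a):=\Big\{\sum_{v\in\V}c_vv:\ c_v\in\R_+,\ c_v\leq a_v\Big\},\qquad F_r(a):=\exp\Big(-\int_0^r\dd(\V_a(\rho))\frac{d\rho}\rho\Big),\quad r\geq0 .
$$
The integral is finite because $\dd(\V)=0$. Put $d_*:=\dd(\emptyset)$, the largest value of $\dd$.

Call $a$ \emph{flat} if each of its level sets $U$ satisfies $U=\V\cap\operatorname{span}U$. Flatness is preserved by taking the minimum of two profiles, and by applying one nondecreasing function to all coordinates.

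\begin{lemma}\label{F}
Let $a,b$ be profiles, $0\leq r\leq r'$ and $\Lambda\geq1$.
\begin{enumerate}
\item $F_r(a)$ is nondecreasing in $a$ and nonincreasing in $r$, and $F_r(\Lambda a)=F_{r/\Lambda}(a)\leq\Lambda^{d_*}F_r(a)$.
\item $F_{r'}(a)=F_r(a)F_{r'}(a\vee r)$.
\item $F_r(a\wedge b)F_r(a\vee b)\leq F_r(a)F_r(b)$.
\item If $a$ is flat and $a\leq b\leq1$, then $F_1(a)\leq F_1(b)\min_v(a_v/b_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because $\dd$ is nonincreasing under inclusion and bounded by $d_*$. For part 2, the level sets of $a\vee r$ equal $\V$ for $\rho<r$ and agree with those of $a$ for $\rho\geq r$. Part 3 follows from
$$
\dd(U\cap U')+\dd(U\cup U')\geq\dd(U)+\dd(U'),\qquad U,U'\subset\V,
$$
which holds separately for the codimension and for each indicator $1_{(\lambda_\alpha=0\text{ on }U)}$. For part 4, let $a_v\leq\rho<b_v$. Then $v$ lies in $\V_b(\rho)$ but outside the span of $\V_a(\rho)$, so $\dd(\V_a(\rho))\geq\dd(\V_b(\rho))+1$. Integrate this over $\rho$.
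\end{proof}

\begin{lemma}\label{onepoint}
Let $a$ be a profile, $r>0$ and $x\in\CC$.
\begin{enumerate}
\item For Borel $S\subset Z(a)$, we have $\PP_x(X_{r^2}\in S)\leq CF_r(a)\exp(-c\dist(x,S)^2/r^2)$.
\item If $x'\in\CC$ and $|x-x'|\leq\Lambda r$, then $\PP_x(X_{r^2}\in x'+Z(a))\geq c_\Lambda F_r(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, take $r=1$. Run through $\V$ in order of decreasing $a_v$, keeping each vector that is not in the span of its predecessors. This gives a basis $v_1,\ldots,v_D$ such that each $v\in\V$ is a combination of the $v_i$ with $a_{v_i}\geq a_v$. The codimension of the span of $\V_a(\rho)$ is the number of $i$ with $a_{v_i}\leq\rho$. Also, $\lambda_\alpha$ vanishes on $\V_a(\rho)$ exactly when $b_\alpha:=\max\{a_v:\lambda_\alpha(v)>0\}$ is at most $\rho$. Therefore
$$
F_1(a)=\prod_{i=1}^D(1\wedge a_{v_i})\prod_\alpha(1\wedge b_\alpha)^{\kappa_\alpha}.
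$$
Only finitely many bases can occur, so the constants below do not depend on $a$.

On $Z(a)$, the $i$th coordinate in this basis is at most $Ca_{v_i}$ in absolute value, and $\lambda_\alpha\leq Cb_\alpha$. Hence $\int_{Z(a)}\omega(y)e^{-c|x-y|^2/2}dy\leq CF_1(a)$. The other half of the Gaussian exponent supplies the decay in part 1.

For part 2, consider
$$
S:=\tfrac12\sum_{v\in\V}(1\wedge a_v)v+\tfrac12\sum_{i=1}^D[0,1\wedge a_{v_i}]\,v_i\ \subset\ Z(a).
$$
This set lies within distance $C$ of the origin and has volume at least $c\prod_i(1\wedge a_{v_i})$. On $x'+S$ we have $\lambda_\alpha\geq c(1\wedge b_\alpha)$. Integrate the lower bound in \eqref{gauss} over $x'+S$.
\end{proof}

We now attach profiles to the gaps $\ell_1,\ldots,\ell_m$. For $\epsilon\in(0,\infty]^m$, put
$$
A(\epsilon):=\{y\in\CC:\ell_j(y)<\epsilon_j\text{ for all }j\},\qquad a[\epsilon]_v:=\min\{\epsilon_j:\ell_j(v)>0\},
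$$
with $\min\emptyset=\infty$. Since $\ell_j(\sum c_vv)=\sum c_v\ell_j(v)$ is a sum of nonnegative terms,
\begin{equation}\label{sandwich}
Z(c\,a[\epsilon])\subset A(\epsilon)\subset Z(C\,a[\epsilon]).
\end{equation}
The level set of $a[\epsilon]$ at $\rho$ is $\V\cap G(\epsilon,\rho)$, and it generates the face $G(\epsilon,\rho)$. In particular $a[\epsilon]$ is flat. Because $G_0+A(\epsilon)\subset A(\epsilon)$, Lemma \ref{onepoint} gives
\begin{equation}\label{one}
\PP_x(X_t\in A(\epsilon))\leq CF_{\sqrt t}(a[\epsilon]),\qquad\text{with $\asymp$ if }\dist(x,G_0)^2\leq t .
\end{equation}
Abbreviate $a(t):=a[f(t)]$. As $\dd(G)$ depends only on the span of $G$, the kernel \eqref{kernel} is
\begin{equation}\label{kernelF}
K(s,t)=\frac1{F_{\sqrt t}(a(s)\vee a(t)\vee r)},\qquad s\leq t,\quad r:=\sqrt{t-s}.
\end{equation}
In particular,
\begin{equation}\label{far}
K(s,t)\leq\Big(\frac t{t-s}\Big)^{d_*/2}.
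\end{equation}

\subsection{Comparison with capacity}

\begin{proposition}\label{twopoint}
For $x\in\CC$ and $s\leq t$ in $E$,
$$
\PP_x(s,t\in\T)\leq C\,F_{\sqrt s}(a(s))\,F_{\sqrt t}(a(t))\,K(s,t).
$$
\end{proposition}

\begin{proof}
For $s=t$ this is \eqref{one}. Otherwise write $a=a(s)$, $a'=a(t)$ and $r=\sqrt{t-s}$. For $N\geq1$, a point of $\CC$ outside $A(N(f(t)\vee r))$ is at distance at least $c(N-1)r$ from $A(f(t))$. So Lemma \ref{onepoint} gives
$$
\PP_z\big(X_{r^2}\in A(f(t))\big)\leq CF_r(a')\sum_{N\geq1}e^{-cN^2}1_{(z\in A(N(f(t)\vee r)))}.
$$
The set $A(f(s))\cap A(N(f(t)\vee r))$ has profile $a\wedge N(a'\vee r)\leq N(a\wedge(a'\vee r))$. By the Markov property, \eqref{one}, and parts 1 and 3 of Lemma \ref{F},
$$
\PP_x(s,t\in\T)\leq CF_r(a')F_{\sqrt s}(a\wedge(a'\vee r))\leq CF_r(a')F_{\sqrt s}(a)\frac{F_{\sqrt s}(a'\vee r)}{F_{\sqrt s}(a\vee a'\vee r)}.
$$
For a profile $b\geq r$ we have $F_{\sqrt s}(b)=F_{\sqrt s\vee r}(b)\asymp F_{\sqrt t}(b)$, because $t/2\leq s\vee r^2\leq t$. So we may replace $\sqrt s$ by $\sqrt t$ in the fraction. Finally, $F_r(a')F_{\sqrt t}(a'\vee r)=F_{\sqrt t}(a')$.
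\end{proof}

The next estimate is the main step. The Markov property at a time $s\in\T$ gives a useful lower bound for a return at time $t$ when the constraints at $s$ and $t$ look alike at resolution $\sqrt{t-s}$. We show that the remaining pairs carry at most half of the energy.

\begin{proposition}\label{energy}
Let $E$ be finite and $x\in\CC$. Put $\tau:=\min\T$ and $\nu(s):=\PP_x(\tau=s)$ for $s\in E$. Then
$$
\sum_{s,t\in E}K(s,t)\nu(s)\nu(t)\leq C\nu(E).
$$
\end{proposition}

\begin{proof}
By \eqref{far}, pairs whose ratio lies outside $[1/2,2]$ contribute at most $C\nu(E)^2\leq C\nu(E)$. Every other pair lies in a window $[2^{k-2},2^k]$, and each time lies in at most three windows. By scaling, it suffices to prove
$$
\mc E:=\sum_{s,t\in J}K(s,t)\nu(s)\nu(t)\leq C\nu(J),\qquad J:=E\cap[1/4,1].
$$
Note that $\mc E$ is finite. In this proof $F:=F_1$, and $r:=\sqrt{|t-s|}$ for the pair at hand.

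Let $\lceil a\rceil$ be obtained by rounding each coordinate of $a\wedge1$ up to a power of $2$. Let $\mc D$ be the set of flat profiles with coordinates in $\{1,\frac12,\frac14,\ldots\}$, with the distance
$$
\Delta(g,g'):=\max_v|\log_2(g_v/g'_v)|.
$$
The \emph{type} of a pair $(s,t)\in J^2$ is $(g,g'):=(\lceil a(s)\vee r\rceil,\lceil a(t)\vee r\rceil)\in\mc D^2$. By \eqref{kernelF}, and by part 4 of Lemma \ref{F} applied to $g\leq g\vee g'$ and to $g'\leq g\vee g'$,
\begin{equation}\label{decay}
K(s,t)\asymp\frac1{F(g\vee g')}\leq\frac{2^{-\Delta(g,g')/2}}{\sqrt{F(g)F(g')}}.
\end{equation}
Call the pair \emph{balanced} if $\Delta(g,g')\leq L$, where $L$ is a constant to be chosen.

\emph{Step 1: unbalanced pairs.} For $g\in\mc D$, put $g_*:=\min_vg_v$ and
$$
J(g):=\{s\in J:\lceil a(s)\rceil\leq g\},\qquad\mc N(g):=\sum_{s,t\in J(g):\ r\leq g_*}\nu(s)\nu(t).
$$
We first show that
\begin{equation}\label{sumN}
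\sum_{g\in\mc D}\frac{\mc N(g)}{F(g)}\leq C\mc E .
\end{equation}
A pair $(s,t)$ is counted in $\mc N(g)$ exactly when $g\geq\lceil a(s)\vee a(t)\vee r\rceil$. The set of such $g\in\mc D$ is finite, nonempty and closed under minima, so it has a least element $g^0$. By part 4 of Lemma \ref{F}, the sum of $1/F(g)$ over this set is at most
$$
\frac1{F(g^0)}\sum_{g\in\mc D}2^{-\Delta(g,g^0)}\leq\frac C{F(g^0)}\leq CK(s,t).
$$
This proves \eqref{sumN}.

A pair of type $(g,g')$ has $s\in J(g)$, $t\in J(g')$ and $r\leq g_*\wedge g'_*$. Cut the time axis into consecutive intervals $Q_p$ of length $(g_*\wedge g'_*)^2$. By Cauchy--Schwarz, the $\nu\otimes\nu$-mass of the pairs of this type is at most
$$
\sum_{|p-p'|\leq1}\nu(J(g)\cap Q_p)\,\nu(J(g')\cap Q_{p'})\leq3\sqrt{\mc N(g)\mc N(g')}.
$$
By \eqref{decay} and \eqref{sumN}, the unbalanced pairs thus contribute to $\mc E$ at most
$$
C\sum_{\Delta(g,g')>L}2^{-\Delta(g,g')/2}\Big(\frac{\mc N(g)}{F(g)}+\frac{\mc N(g')}{F(g')}\Big)\leq C\,\mc E\sum_{z\in\Z^\V:\ \|z\|_\infty>L}2^{-\|z\|_\infty/2}.
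$$
Here $C$ does not depend on $L$. Fix $L$ so that the right side is at most $\mc E/2$, and put $\Lambda:=2^{L+1}$. From now on, constants may depend on $\Lambda$.

\emph{Step 2: balanced pairs.} Pairs with $r\geq1/\Lambda$ contribute at most $C\nu(J)$, by \eqref{far}. Fix $t\in J$, and let $J_t$ be the set of $s\leq t$ in $J$ such that $(s,t)$ is balanced and $r<1/\Lambda$. Define a profile by
$$
b_v:=\begin{cases}a(t)_v,&a(t)_v<1/\Lambda\\\infty,&\text{otherwise}.\end{cases}
$$
For $s\in J_t$, balance gives $a(s)_v\wedge1\leq\Lambda(a(t)_v\vee r)$. The right side is less than $1$ when $b_v<\infty$. Hence $a(s)\leq\Lambda(b\vee r)$.

On $\{\tau=s\}$, \eqref{sandwich} lets us write $X_s=\sum c_vv$ with $0\leq c_v\leq C_1(b_v\vee r)$. Deleting the terms with $b_v\leq r$ leaves a point $x'\in Z(C_1b)$ with $|X_s-x'|\leq Cr$. By part 2 of Lemma \ref{onepoint}, given the path up to time $s$, the probability that $X_t\in Z((C_1+1)b)$ is at least $cF_r(b)$. This also holds, trivially, for $s=t$. The events $\{\tau=s\}$ are disjoint, so part 1 of the same lemma gives
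$$
c\sum_{s\in J_t}\nu(s)F_r(b)\leq\PP_x\big(X_t\in Z((C_1+1)b)\big)\leq CF(b).
$$
The profiles $b\vee r$ and $a(t)\vee r$ have the same level sets for $\rho<1/\Lambda$. Therefore
$$
K(s,t)\leq\frac C{F(a(t)\vee r)}\leq\frac C{F(b\vee r)}=C\,\frac{F_r(b)}{F(b)},
$$
and so $\sum_{s\in J_t}\nu(s)K(s,t)\leq C$. Sum this against $\nu(t)$ and use symmetry in $(s,t)$. Together with Step 1, we obtain $\mc E\leq\mc E/2+C\nu(J)$.
\end{proof}

\subsection{Wiener test and integral test}

\begin{proof}[Proof of Theorem \ref{joint}]
\emph{Part 1.} Each event $\{t\in\T\}$ is open in the separable metric space of continuous paths. So $\{\T\neq\emptyset\}$ is the union of countably many of them. It is thus measurable, and its probability is the supremum of the corresponding probabilities for finite subsets of $E$. The capacity is also a supremum over finite subsets. We may therefore take $E$ finite.

If $p:=\PP_x(\T\neq\emptyset)>0$, Proposition \ref{energy} shows that the probability measure $\nu/p$ has energy at most $C/p$. Hence $p\leq C\Capa(E)$.

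Conversely, assume $\dist(x,G_0)^2\leq\inf E$. For a probability measure $\mu$ on $E$, let
$$
Y:=\sum_t\mu(t)\frac{1_{(t\in\T)}}{\PP_x(t\in\T)}.
$$
Then $\EE_xY=1$, while \eqref{one} and Proposition \ref{twopoint} give $\EE_xY^2\leq C\sum_{s,t}K(s,t)\mu(s)\mu(t)$. Since $p\geq1/\EE_xY^2$, we get $p\geq c\Capa(E)$.

\emph{Part 2.} Put $c_k:=\Capa(E\cap I_k)$. If the series converges, apply part 1 and the Borel--Cantelli lemma.

Suppose it diverges. Arbitrarily far out in the series, we can then find a finite set $S$ of indices of one parity with $c_k>0$ for $k\in S$ and $\sigma:=\sum_{k\in S}c_k\geq1$. Choose a probability measure $\mu_k$ on $E\cap I_k$ with energy at most $2/c_k$. By \eqref{far}, the kernel is bounded by $C$ between different blocks. So $\sigma^{-1}\sum_{k\in S}c_k\mu_k$ has energy at most $2/\sigma+C$. It follows that $\Capa(E\cap(0,T))\geq c$ for all $T$ in the small-time case, and $\Capa(E\cap(T,\infty))\geq c$ for all $T$ in the large-time case.

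In the first case, part 1 shows that $\T$ accumulates at $0$ with positive probability. Blumenthal's law makes this probability $1$.

In the second case, replace $E$ and $f$ by $(E-u)\cap(0,\infty)$ and $f(u+\cdot)$. This only lowers the upper limit of integration in \eqref{kernel}, so the capacity bound persists. Part 1 applies from any starting point once the times are large enough. By the Markov property, given the path up to any time $u$, the set $\T$ is unbounded with probability at least $c$. L\'evy's zero--one law finishes the argument.

\emph{Part 3.} First let $f\equiv\epsilon$ on $[T,2T)$, and put $a=a[\epsilon]$. By Lemma \ref{F}, on this interval
$$
K(s,t)\asymp q(|t-s|),\qquad q(u):=F_{\sqrt u}(a)/F_{\sqrt T}(a).
$$
The function $q$ is continuous and nonincreasing, and $\int_0^Tq=\Theta(T,\epsilon)$. The uniform measure on $[T,2T)$ has $q$-energy at most $2\Theta(T,\epsilon)/T$, and it can be approximated by finitely supported measures.

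Conversely, cut $[T,2T)$ into $\lceil T/u\rceil$ equal pieces. By Cauchy--Schwarz, every probability measure $\mu$ satisfies $\mu\otimes\mu(|t-s|\leq u)\geq u/(2T)$ for $0<u\leq T$. Integrating over the level sets of $q$ shows that its $q$-energy is at least $\Theta(T,\epsilon)/(2T)$. Thus
\begin{equation}\label{block}
\Capa([T,2T))\asymp T/\Theta(T,\epsilon)\qquad\text{when }f\equiv\epsilon .
\end{equation}

By part 1 of Lemma \ref{F}, $\Theta(T,\epsilon)\asymp\Theta(t,\epsilon)$ for $t/4\leq T\leq4t$. Moreover, the capacity increases with $f$. So for nondecreasing $f$ and $t\in I_k$,
$$
c\Capa(I_{k-1})\leq\frac t{\Theta(t,f(t))}\leq C\Capa(I_{k+1}).
$$
Integrate against $dt/t$ over $I_k$ and sum over $k$.
\end{proof}

\section{Path properties of Dyson gaps and non-degeneracy}

\subsection{Dimensions of gaps}

\begin{proposition}\label{single}
Let $X$ have Gaussian bounds, let $\ell$ be a gap, and put $d:=\dd(\{y\in\CC:\ell(y)=0\})$. If $\ell(X_0)=0$, the conclusions of Theorem \ref{pathproperty} hold for $\delta=\ell(X)$. If $d\geq2$, then from every starting point, almost surely $\ell(X_t)>0$ for all $t>0$.
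\end{proposition}

\begin{proof}
Take $m=1$ and $E=\{f>0\}$. Then
$$
K(s,t)=\Big(1\vee\frac{s\vee t}{|t-s|\vee f(s)^2\vee f(t)^2}\Big)^{d/2}.
$$
Since $d\geq1$, the Bessel process $R$ is the radial Dunkl process on $\R_+$ with exponent $d-1$, and the gap $y\mapsto y$ has the same kernel. Parts 1 and 2 of Theorem \ref{joint}, applied to $X$ and to $R$, give the first two conclusions. The third follows from part 3, because with $\bar\epsilon:=1\wedge(\epsilon/\sqrt t)$,
\begin{equation}\label{thetaone}
\Theta(t,\epsilon)=t\int_0^1(\sqrt u\vee\bar\epsilon)^{-d}du\asymp\frac t{\varphi_d(\bar\epsilon)}.
\end{equation}
Finally, by \eqref{block}, the probability from any starting point that $\ell(X)<\epsilon$ somewhere in $[T,2T)$ is at most $C\varphi_d(1\wedge(\epsilon/\sqrt T))$. For $d\geq2$ this tends to $0$ with $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pathproperty}]
By Theorem \ref{gaussian} and Proposition \ref{single}, it remains to compute $d$. Relabel the particle $(k,i)$ as $(p,q):=(i,k+1-i)$. The labels fill the quadrant $p,q\geq1$, or its part $p\leq q$ when there is a wall. Interlacing says that positions are nonincreasing in $p$ and nondecreasing in $q$.

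In the first line of \eqref{dimension}, the equation $\delta=0$ forces all particles in the rectangle
$$
I=\{(p,q):\ j\leq p\leq i,\ \ k+1-i\leq q\leq l+1-j\}
$$
to coincide. With a wall, the whole rectangle consists of particles, since $i\leq k+1-i$. In the second line, $\delta=0$ forces all particles in the triangle $I=\{(p,q):j\leq p\leq q\leq l+1-j\}$ to sit at $0$.

Adding levels does not change the law of $\delta$, so take $n$ larger than every level that meets $I$. The set $I$ contains every particle lying between two of its elements, and in the second case every particle lying below one of them. Contracting $I$ to a point, identified with the wall in the second case, therefore leaves a partial order. A linear extension of this order gives a configuration with $\delta=0$ and no coincidences beyond those just listed.

No form in \eqref{roots} vanishes at this configuration, and all small perturbations that keep the listed coincidences remain in $\CC_n$. Hence $d$ is the codimension of the subspace defined by these coincidences. That is $|I|-1$ in the first case and $|I|$ in the second, in agreement with \eqref{dimension}.
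\end{proof}

\begin{note}
Without monotonicity the integral cannot replace the capacity. If $f(t)=\sqrt t$ at the powers of $2$ and $f=0$ elsewhere, then $f$ vanishes almost everywhere, yet every block has capacity $1$.
\end{note}

\begin{proof}[Proof of Corollary \ref{dysoncor}]
The face $\{y_i=y_{i+q}\}$ has codimension $q$, and exactly $q(q+1)/2$ positive roots vanish on it. So Propositions \ref{dunkl} and \ref{single} give part 1.

For part 2, let $\epsilon_1\leq\epsilon_2\leq\sqrt t$. Then $\dd(G(\epsilon,\rho))$ equals $0$ for $\rho<\epsilon_1$, equals $1+\kappa$ for $\epsilon_1\leq\rho<\epsilon_2$, and equals $2+3\kappa$ for $\rho\geq\epsilon_2$. By \eqref{thetaone}, the range $u\leq\epsilon_2^2$ contributes to $\Theta(t,\epsilon)$ an amount comparable to
$$
t\,(\sqrt t/\epsilon_2)^{3\kappa}\big/\varphi_{1+\kappa}(\epsilon_1/\epsilon_2).
$$
The range $u>\epsilon_2^2$ contributes at most $Ct(\sqrt t/\epsilon_2)^{3\kappa}$, which is of no larger order. Now apply Theorem \ref{joint}.
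\end{proof}

\subsection{Local times of the coupled dynamics}

\begin{proof}[Proof of Corollary \ref{nondegeneracy}]
Write the inequalities in \eqref{cone} with finite barriers as $\ell_e\geq0$, and put $\delta_e:=\ell_e(\W)$. No two of the $\ell_e$ are proportional. For $e\neq e'$, the face on which $\ell_e+\ell_{e'}$ vanishes thus has codimension at least $2$. Proposition \ref{single} gives the first assertion.

In particular, the two barriers of a particle never meet at a positive time. On each interval $[s,t]$ with $s>0$, every particle is therefore its Brownian motion plus a difference of continuous nondecreasing terms $Y_e$, one for each finite barrier, where $dY_e$ is carried by $\{\delta_e=0\}$. So $\delta_e$ is a nonnegative semimartingale on $[s,t]$, and Tanaka's formula gives
$$
\tfrac12\,dL^0_{\delta_e}=1_{(\delta_e=0)}\,d\delta_e=dY_e .
$$
Here the martingale part drops out because $\{\delta_e=0\}$ is Lebesgue null, and the other $Y_{e'}$ drop out by the first assertion. We have $d\langle\delta_e\rangle\leq2\,du$, and \eqref{one} gives $\PP_x(\delta_e(u)<\epsilon)\leq C\epsilon/\sqrt u$. By Fatou's lemma,
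$$
\EE_x[Y_e(t)-Y_e(s)]\leq\liminf_{\epsilon\downarrow0}\frac1\epsilon\int_s^t\PP_x(\delta_e(u)<\epsilon)\,du\leq C\sqrt t .
$$
Letting $s\downarrow0$ shows that the constraining terms have finite variation on $[0,t]$, that \eqref{sde} holds, and that $\sup_x\EE_xV(t)\leq C_2\sqrt t$. Any solution of \eqref{sde} in $\CC_n$ solves the Skorokhod problems \eqref{system}, which gives uniqueness.

Finally, $V$ is a continuous additive functional. The Markov property gives Khas'minskii's bound $\EE_xV(t)^p\leq p!\,(C_2\sqrt t)^p$ for integers $p\geq1$. For $t_0:=(2C_2\theta)^{-2}$, summing the exponential series yields $\sup_x\EE_xe^{\theta V(t_0)}\leq2$. Iterating, $\EE_xe^{\theta V(t)}\leq2^{1+t/t_0}$.
\end{proof}

\appendix

\section{Gaussian bounds for radial Dunkl processes}\label{appendix}

Here we put the known heat kernel estimates in the form \eqref{gauss}. Take a reduced root system in $\R^D$, with reflection group $\mathfrak G$, positive roots $\alpha$ and closed chamber $\CC$. Let $\kappa_\alpha\geq0$ be $\mathfrak G$-invariant exponents, and put $\lambda_\alpha(y):=\langle\alpha,y\rangle$ and $w:=\prod_\alpha|\lambda_\alpha|^{\kappa_\alpha}$. The \emph{radial Dunkl process} \cite{rv} is the continuous Feller process on $\CC$ with generator $\frac12\Delta+\frac12\nabla\log w\cdot\nabla$ and reflecting boundary conditions. Its transition density is
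$$
p_t(x,y)=w(y)\sum_{\sigma\in\mathfrak G}H_{t/2}(x,\sigma y),
$$
where $H$ is the Dunkl heat kernel with multiplicities $\kappa_\alpha/2$.

\begin{proposition}\label{dunkl}
The radial Dunkl process has Gaussian bounds with weight $\prod_\alpha(1\wedge\lambda_\alpha)^{\kappa_\alpha}$.
\end{proposition}

\begin{proof}
Let $\operatorname{Vol}(y,\rho)$ be the $w$-volume of the ball of radius $\rho$ about $y$. It is $\mathfrak G$-invariant and comparable to $\rho^D\prod_\alpha(|\lambda_\alpha(y)|+\rho)^{\kappa_\alpha}$. Anker--Dziuba\'nski--Hejna \cite[Section 4]{adh} prove that, for all $t>0$ and $x,y\in\R^D$,
$$
\frac{c}{\operatorname{Vol}(y,\sqrt t)}\,e^{-C|x-y|^2/t}\leq H_t(x,y)\leq\frac C{\operatorname{Vol}(y,\sqrt t)}\exp\Big(-\frac ct\min_{\sigma\in\mathfrak G}|x-\sigma y|^2\Big).
$$
For $x,y\in\CC$ the minimum is attained at the identity, and $w(y)/\operatorname{Vol}(y,\sqrt t)\asymp t^{-D/2}\omega(y/\sqrt t)$. Use the upper estimate on every term of the sum defining $p_t$, and the lower estimate on the identity term.
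\end{proof}

\end{document}
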